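\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rr}{\mathrm{r}}
\newcommand{\brr}{\bar{\mathrm{r}}}
\newcommand{\ph}{\varphi}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[On ranks of iterated joins and intersections]
{On ranks of iterated joins and intersections of subgroups in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all linear inequalities between the ranks of iterated joins and intersections of finitely generated subgroups of a free group. For reduced ranks, we prove that no algorithm recognizes the valid linear inequalities, even for three subgroups. We also show that every recursively enumerable set of tuples of positive integers is defined by rank conditions on iterated joins and intersections of three subgroups.
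\end{abstract}

\maketitle

\section{Introduction}

Let $H,K$ be finitely generated subgroups of a free group. Write $\rr(H)$ for the rank of $H$ and $\brr(H):=\max(\rr(H)-1,0)$ for its reduced rank. The intersection $H\cap K$ is finitely generated by a theorem of Howson \cite{Ho}, and the bound $\brr(H\cap K)\le\brr(H)\brr(K)$, conjectured by Hanna Neumann, is due to Friedman \cite{F} and Mineyev \cite{M}. The influence of the join $\la H,K\ra$ on the rank of $H\cap K$ was studied by Imrich and M\"uller \cite{IM}, Kent \cite{K}, and Louder and McReynolds \cite{LM}. Ivanov \cite{I} proved the following estimate, which he also credits to Dicks: if $H\cap K\ne\{1\}$, then
$$
\brr(H\cap K)\le\tfrac12\delta(\delta+1),\qquad \text{where }\ \delta:=\brr(H)+\brr(K)-\brr(\la H,K\ra)\ge0 .
$$
Soroko \cite{So} constructed a region of realizable values of the ranks of $H$, $K$, $\la H,K\ra$, $H\cap K$ and conjectured that there are no other values.

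The problem behind this work is to find all relations between the ranks of subgroups that arise from given ones by joins and intersections. Two subgroups give rise to at most four subgroups, whereas three may give rise to infinitely many. We consider the problem for any number of subgroups.

A {\em term} is an expression built from variables $x_1,\dots,x_n$ with the binary symbols $\vee,\wedge$. A {\em tuple} $\bH=(H_1,\dots,H_n)$ always consists of finitely generated subgroups of a free group of finite rank. Reading $\vee$ as join and $\wedge$ as intersection, we obtain from a term $t$ a finitely generated subgroup $t(\bH)$, whose rank can be computed with Stallings graphs \cite{St}. Every free group of finite rank embeds in the free group $F_2$ of rank 2, so one could equally well work inside $F_2$ throughout.

We prove in Theorem~\ref{und} that {\em no algorithm decides, given terms $t_0,\dots,t_m$ in three variables, whether the inequality
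\begin{equation}\label{main}
\brr(t_0(\bH))\le\brr(t_1(\bH))+\dots+\brr(t_m(\bH))
\end{equation}
holds for all triples $\bH$.} The number three cannot be lowered. The source of this result is a universality statement, Theorem~\ref{univ}: {\em every recursively enumerable set of $d$-tuples of positive integers has the form
\begin{equation}\label{set}
\bigl\{(\brr(t_1(\bH)),\dots,\brr(t_d(\bH)))\ :\ \bH\text{ is a triple with }\rr(u_j(\bH))=c_j,\ 1\le j\le l\bigr\}
\end{equation}
for suitable terms $t_i,u_j$ and integers $c_j$.}

For the ordinary rank, the problem of linear inequalities has a complete solution. Theorem~\ref{lin} states that, {\em for any number of subgroups, $\sum_t c_t\,\rr(t(\bH))\ge0$ holds for all $\bH$ if and only if $\sum_{t\in D}c_t\ge0$ for every $D$ in an explicit finite family of sets of terms.} In particular, the problem for \eqref{main} becomes decidable when $\brr$ is replaced by $\rr$. Finally, Theorem~\ref{fin} shows that, for each finite set of terms, the valid linear inequalities for reduced ranks follow from finitely many of them, although these cannot be found algorithmically.

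Our negative results are analogous to Mn\"ev's universality theorem \cite{Mn} and to the theorem of Hatami and Norine \cite{HN} on graph densities. They contrast with Makanin's algorithm \cite{Mak} for equations whose unknowns are elements of a free group. Linear inequalities for dimensions of sums of many subspaces were recently shown to be undecidable \cite{A1}, \cite{A2}, so Theorem~\ref{lin} has no counterpart for vector spaces. None of these results is used below.

The proofs rest on two constructions. In Sect.~2 we adjoin free letters so as to place prescribed elements in prescribed joins without disturbing intersections. This adapts to free groups the method of Whitman \cite{W3} and J\'onsson \cite{J} for representing lattices by equivalence relations; for related embeddings into three-generated lattices, see \cite{W2}, \cite{C}. The construction reduces $n$ subgroups to three and, in Sect.~3, yields Theorem~\ref{lin}. In Sect.~4 we compare exponents by counting vertices in a Stallings graph, and we encode group elements by cyclic subgroups in the manner of Dowling geometries \cite{D}. The idea of obtaining arithmetic from comparisons of exponents is familiar from word equations \cite{BS}. Theorems~\ref{univ}--\ref{und} are proved in Sect.~5, and Theorem~\ref{fin} in Sect.~6.

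\section{Reduction to Three Subgroups}

The {\em length} of a term is the number of symbols $\vee,\wedge$ in it. A term $s$ is a {\em joinand} of $t$ if $t$ has a subterm of the form $s\vee s'$ or $s'\vee s$. We write $s\le t$, and say that $s$ is {\em below} $t$, if this inequality holds in every lattice. In this case $s(\bH)\subseteq t(\bH)$ for all $\bH$. Whitman \cite{W1}, \cite{W2}, see also \cite[Ch.~I]{FJN}, proved that the relation $\le$ is decidable and has the following properties.
\begin{enumerate}
\item[(W1)] Distinct variables are incomparable. A variable below a join of terms is below one of them. A variable above a meet of terms is above one of them.
\item[(W2)] If $t=t_1\wedge\dots\wedge t_k$ is below $s=s_1\vee\dots\vee s_l$, then $t_i\le s$ for some $i$ or $t\le s_j$ for some $j$.
\item[(W3)] If none of $\tau_1,\dots,\tau_m$ is below the join of the others or above the meet of the others, then $u(\tau_1,\dots,\tau_m)\le v(\tau_1,\dots,\tau_m)$ is equivalent to $u\le v$ for all terms $u,v$.
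\end{enumerate}

Let $G$ be a free group of finite rank. A {\em meet map} into $G$ assigns to every term $u$ in $x_1,\dots,x_n$ a subgroup $\ph(u)\subseteq G$, possibly of infinite rank, so that $\ph(u)\subseteq\ph(v)$ whenever $u\le v$, and $\ph(u\wedge v)=\ph(u)\cap\ph(v)$ for all $u,v$. Induction on length shows that
\begin{equation}\label{upper}
\text{if }H_i\subseteq\ph(x_i)\text{ for all }i,\text{ then }u(\bH)\subseteq\ph(u)\text{ for all }u.
\end{equation}

\begin{lemma}\label{step}
Let $\ph$ be a meet map into $G$, let $g\in\ph(s_1\vee s_2)$, and let
$$
G':=\la\, G,p,q,p',q'\mid pqp'q'=g\,\ra .
$$
Let $\ph'(u)$ be generated by $\ph(u)$, together with $p,p'$ if $s_1\le u$, and together with $q,q'$ if $s_2\le u$. Then $G'$ is a free group containing $G$, the map $\ph'$ is a meet map, and $\ph(u)$ is a free factor of $\ph'(u)$ for every $u$.
\end{lemma}

\begin{proof}
The relation eliminates any one of the four new letters. Hence $G'$ is the free product of $G$ and the free group on any three of them.

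For a subgroup $M\subseteq G$ and $\sigma\subseteq\{1,2\}$, let $M_\sigma$ be generated by $M$, together with $p,p'$ if $1\in\sigma$, and with $q,q'$ if $2\in\sigma$. We use $M_{\{1,2\}}$ only when $g\in M$. It is then the free product of $M$ and the free group on any three of the letters. Thus $M$ is a free factor of $M_\sigma$, and normal forms in free products give
\begin{equation}\label{nf}
M_\sigma\cap G_\rho=M_\rho\quad\text{for }\rho\subseteq\sigma,\qquad M_\rho\cap N_\rho=(M\cap N)_\rho .
\end{equation}

We claim that $G_{\{1\}}\cap G_{\{2\}}=G$. Put $e:=pqp'$, so that $G_{\{2\}}=\la G,q,e\ra$. An element of $G_{\{2\}}\setminus G$ can be written as $g_0z_1^{\varepsilon_1}g_1\cdots z_k^{\varepsilon_k}g_k$, where $k\ge1$, $g_i\in G$, $z_i\in\{q,e\}$, $\varepsilon_i=\pm1$, and $g_i\ne1$ whenever $z_i=z_{i+1}$ and $\varepsilon_i=-\varepsilon_{i+1}$. Substitute $pqp'$ for $e$ and view the result in $G'=G_{\{1\}}*\la q\ra$. If $\varepsilon_i=-\varepsilon_{i+1}$, then the element between the corresponding letters $q^{\pm1}$ is $\lambda g_i\mu^{-1}$ with $\lambda,\mu\in\{1,p'\}$, or $\lambda^{-1}g_i\mu$ with $\lambda,\mu\in\{1,p\}$. Here $\lambda=\mu$ only if $z_i=z_{i+1}$, so this element is nontrivial. No letter $q^{\pm1}$ cancels, and the claim follows.

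Consequently $G_\sigma\cap G_{\sigma'}=G_{\sigma\cap\sigma'}$ for all $\sigma,\sigma'$, and \eqref{nf} gives
$M_\sigma\cap N_{\sigma'}=(M\cap N)_{\sigma\cap\sigma'}$.
Now put $\sigma(u):=\{i: s_i\le u\}$. If $\sigma(u)=\{1,2\}$, then $g\in\ph(u)$. Hence $\ph'(u)=\ph(u)_{\sigma(u)}$ in every case. Since $\sigma(u\wedge v)=\sigma(u)\cap\sigma(v)$, we get $\ph'(u\wedge v)=\ph'(u)\cap\ph'(v)$. Monotonicity of $\ph'$ is clear.
\end{proof}

\begin{lemma}\label{ext}
Let $\psi$ be a meet map into $G$, let $t_1,\dots,t_k$ be terms of length at most $\ell$, and let $g_j\in\psi(t_j)$. There are a meet map $\ph$ into a free group $F\supseteq G$ of finite rank, a tuple $\bH^0$ with $H_i^0\subseteq\ph(x_i)$, and a set $\Sigma$ of at most $8^\ell k$ pairs $(s,g)$, where $s$ is a joinand of some $t_j$ and $g\in F$, with the following properties.
\begin{enumerate}
\item[(a)] For every $u$, the group $\ph(u)$ is generated by $\psi(u)$ and the elements $g$ such that $(s,g)\in\Sigma$ for some $s\le u$. Moreover, $\psi(u)$ is a free factor of $\ph(u)$.
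\item[(b)] $g_j\in t_j(\bH^0)$ for all $j$, and $g\in s(\bH^0)$ for all $(s,g)\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a meet map $\ph$, a set $\Sigma$, and a list of pairs $(t,g)$ with $g\in\ph(t)$. Initially $\ph=\psi$, $\Sigma=\varnothing$, and the list consists of the pairs $(t_j,g_j)$.

A pair $(s_1\wedge s_2,g)$ in the list is replaced by $(s_1,g),(s_2,g)$. For a pair $(s_1\vee s_2,g)$, we change $\ph$ to the map $\ph'$ of Lemma~\ref{step}, replace the pair by
$$
(s_1,p),\quad(s_1,p'),\quad(s_2,q),\quad(s_2,q'),
$$
and add these four pairs to $\Sigma$. The terms get shorter, so eventually all terms in the list are variables. Since $4+4\cdot8^{\ell-1}\le8^\ell$ for $\ell\ge1$, each initial pair contributes at most $8^\ell$ pairs to $\Sigma$. Property (a) is preserved at every step.

Let $H_i^0$ be generated by the elements $g$ such that $(x_i,g)$ is in the final list. Going back through the replacements and using $g=pqp'q'$, we see that $g\in t(\bH^0)$ for every pair $(t,g)$ that was ever in the list. This proves (b).
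\end{proof}

\begin{lemma}\label{three}
For every $n$ one can construct terms $\tau_1,\dots,\tau_n$ in three variables with the following property. For every tuple $\bK=(K_1,\dots,K_n)$ in a free group $G$, there is a triple $\bH$ in a free group $F\supseteq G$ such that $\tau_i(\bH)=K_i$ for all $i$.
\end{lemma}

\begin{proof}
It suffices to treat $n=4$, because we can then repeatedly replace four members of a tuple by three. For $\{i,j,k\}=\{1,2,3\}$, put
$$
y_k:=x_k\wedge(x_i\vee x_j),\qquad s_{ij}:=x_i\wedge(x_j\vee y_k).
$$
Then $s_{ij}\le y_i\le x_i$. By (W1), no variable is below $y_1\vee y_2\vee y_3$, the only variable above $y_k$ is $x_k$, and the only variable above $s_{ij}$ is $x_i$. In particular, $s_{ij}$ is below neither $x_k$ nor $y_j$. Also, neither $x_i$ nor $x_j$ is below $x_k\vee y_j$. Thus (W2) gives $s_{ij}\not\le x_k\vee y_j$, whence $s_{ij}\not\le s_{ik}$. It follows that the six terms $s_{ij}$ are pairwise incomparable.

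Neither $x_i$ nor $x_j\vee y_k$ is below $y_1\vee y_2\vee y_3$. So, by (W2) again,
\begin{equation}\label{prime}
s_{ij}\text{ is below a join of some of these six terms only if it is one of them.}
\end{equation}
Define
\begin{gather*}
w_1:=s_{12}\vee s_{21},\qquad w_2:=s_{13}\vee s_{31},\qquad w_3:=s_{23}\vee s_{32},\\
w_4:=s_{12}\vee s_{23},\qquad w_5:=s_{21}\vee s_{32},\qquad w_6:=s_{13}\vee s_{23},
\end{gather*}
and $\tau_i:=w_i\wedge w_5\wedge w_6$ for $1\le i\le4$.

The $w_i$ are pairwise incomparable by \eqref{prime}. The two terms joined in $w_i$ have different first indices, so $w_i$ is below no variable. By (W1), a meet of some of the $w_i$ is below no variable, and hence below no $s_{ij}$. By (W2), such a meet is below $w_j$ only if $w_j$ occurs in it. Therefore $\tau_i$ is not above the meet of the other $\tau_j$, and in particular the $\tau_i$ are pairwise incomparable. If $\tau_i$ were below the join of the other $\tau_j$, then (W2) would put one of $w_i,w_5,w_6$ below this join, and so below both $w_5$ and $w_6$. This is impossible. Hence (W3) applies to $\tau_1,\dots,\tau_4$.

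For a term $u$ in three variables, let $\psi(u)$ be the union of $\{1\}$ and all subgroups $v(\bK)$, where $v$ is a term with $v(\tau_1,\dots,\tau_4)\le u$. Such terms $v$ are closed under $\vee$, so $\psi(u)$ is a subgroup. If $v$ serves for $u$ and $v'$ serves for $u'$, then $v\wedge v'$ serves for $u\wedge u'$. Thus $\psi$ is a meet map, and $\psi(\tau_i)=K_i$ by (W3).

Apply Lemma~\ref{ext} to the pairs $(\tau_i,g)$, where $g$ runs over a basis of $K_i$. The joinands of $\tau_1,\dots,\tau_4$ are among the terms $x_i,y_i,s_{ij}$. Each of them is above some $s_{ij}$, and no $s_{ij}$ is below $w_5\wedge w_6$ by \eqref{prime}. Hence no joinand is below any $\tau_i$, and Lemma~\ref{ext}(a) gives $\ph(\tau_i)=K_i$. Now Lemma~\ref{ext}(b) and \eqref{upper} yield $K_i\subseteq\tau_i(\bH^0)\subseteq K_i$.
\end{proof}

\section{Linear Inequalities for Ranks}

Let $T$ be a finite set of terms that is closed under taking subterms. The {\em rank vector} of $\bH$ is $(\rr(s(\bH)))_{s\in T}\in\mathbb R^T$. We call $D\subseteq T$ a {\em block} if there is $t\in D$ such that
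\begin{enumerate}
\item[(B1)] $t$ is below every member of $D$, and $D$ contains every $s\in T$ that satisfies $t\le s\le s'$ for some $s'\in D$;
\item[(B2)] either $t$ is a variable, or $t=t'\wedge t''$ with $t',t''\notin D$.
\end{enumerate}
The blocks can be listed effectively. Let $\chi_D\in\mathbb R^T$ be the indicator vector of $D$.

\begin{lemma}\label{dec}
Every rank vector is a sum of indicator vectors of blocks, with repetitions allowed.
\end{lemma}

\begin{proof}
Put $V(s):=s(\bH)^{\rm ab}\otimes\mathbb Q$ for $s\in T$, so that $\dim V(s)=\rr(s(\bH))$. Inclusions induce linear maps $V(s)\to V(s')$ for $s\le s'$, which respect composition and identities. Moreover, $V(s\vee s')$ is spanned by the images of $V(s)$ and $V(s')$. We prove the claim for the dimension vector of any family of finite-dimensional spaces with these properties, by induction on the sum of the dimensions.

If this sum is positive, choose a shortest $t\in T$ with $V(t)\ne0$ and a nonzero $v\in V(t)$. By minimality, $t$ is not a join, and if $t=t'\wedge t''$, then $V(t')=V(t'')=0$. Let $v_s\in V(s)$ be the image of $v$ if $t\le s$, and let $v_s:=0$ otherwise. Then $D:=\{s\in T: v_s\ne0\}$ is a block. The quotients $V(s)/\mathbb Qv_s$ form a family with the same properties, and its dimension vector is smaller by $\chi_D$.
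\end{proof}

\begin{lemma}\label{real}
For every block $D$ there are rank vectors $\rho_i$ and integers $N_i\to\infty$ such that $\rho_i/N_i\to\chi_D$.
\end{lemma}

\begin{proof}
Let $t$ be as in (B1)--(B2), and put $U:=\{u\in T\setminus D: t\le u\}$. Given $M$, choose distinct primes $p_0$ and $p_u$, $u\in U$, all at least $M$. Let $N$ be their product. Fix an epimorphism $F_2\to\mathbb Z$ and let $L_m$ be the preimage of $m\mathbb Z$, so that $\rr(L_m)=m+1$. Set $\psi(s):=\{1\}$ if $t\not\le s$, and otherwise set
$$
\psi(s):=L_{m(s)},\qquad m(s):=p_0\prod_{u\in U,\ u\not\le s}p_u .
$$
Then $\psi$ is monotone and $m(s\wedge s')=\operatorname{lcm}(m(s),m(s'))$, so $\psi$ is a meet map. If $s\in D$, then $m(s)=N$ by (B1). If $s\in U$, then $m(s)\le N/M$.

Apply Lemma~\ref{ext} to the pairs $(u,g)$, where $u\in U$ and $g$ runs over a basis of $\psi(u)$. There are at most $2|T|N/M$ such pairs. Hence $|\Sigma|\le CN/M$, where $C$ depends only on $T$. Put $H_i:=\ph(x_i)$. These subgroups are finitely generated and contain the $H_i^0$.

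We claim that $s(\bH)=\ph(s)$ for $s\in T$. One inclusion is \eqref{upper}. If $(s',g)\in\Sigma$ and $s'\le s$, then $g\in s'(\bH)\subseteq s(\bH)$. So it remains to check that $\psi(s)\subseteq s(\bH)$. This is trivial if $t\not\le s$, and follows from Lemma~\ref{ext}(b) if $s\in U$. For $s=t$, it is clear when $t$ is a variable. When $t=t'\wedge t''$, we have $t',t''\in U$, whence $\psi(t)=\psi(t')\cap\psi(t'')\subseteq t(\bH)$. Finally, for any $s\in D$ we get $\psi(s)=\psi(t)\subseteq t(\bH)\subseteq s(\bH)$. The claim is proved.

By Lemma~\ref{ext}(a), we now have $0\le\rr(s(\bH))-\rr(\psi(s))\le CN/M$ for $s\in T$. Therefore $\rr(s(\bH))/N=\chi_D(s)+O(1/M)$, and we let $M\to\infty$.
\end{proof}

\begin{theorem}\label{lin}
Let $T$ be a finite set of terms closed under taking subterms, and let $c_t\in\mathbb R$ for $t\in T$. The inequality
$$
\sum_{t\in T}c_t\,\rr(t(\bH))\ge0
$$
holds for all tuples $\bH$ if and only if $\sum_{t\in D}c_t\ge0$ for every block $D\subseteq T$. In particular, validity of such inequalities with rational coefficients is decidable.
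\end{theorem}

\begin{proof}
The condition is sufficient by Lemma~\ref{dec} and necessary by Lemma~\ref{real}.
\end{proof}

The assumption on $T$ is no restriction, since subterms can be added with zero coefficients.

\section{Counting Vertices by Rank Conditions}

We use based Stallings graphs \cite{St} whose edges are labeled by the elements of a free basis. Recall that if a connected folded graph represents a subgroup $J$, then a reduced word belongs to $J$ exactly when it labels a closed path at the base vertex.

\begin{lemma}\label{count}
Let $g,h,c$ generate a free group of rank $3$, put $f:=hc^{-1}$, and let $m,k$ be nonzero integers. Consider the following conditions on finitely generated subgroups $P\subseteq\la g,f\ra$ and $Q\subseteq\la g,c\ra$:
\begin{equation}\label{PQ}
g^m\in P,\qquad h^kc^{-1}g\in\la P,Q\ra,\qquad\la P,Q\ra\cap\la h\ra=\{1\}.
\end{equation}
\begin{enumerate}
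\item[(a)] If such $P,Q$ exist, then $\max(k,1-k)\le|m|$.
\item[(b)] If $k=m>0$, then such $P,Q$ exist, and every such pair has $\brr(P)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with the basis $g,f,c$. Assume \eqref{PQ}, put $J:=\la P,Q\ra$, and write $J\cap\la g\ra=\la g^d\ra$, where $1\le d\le|m|$. Let $\Gamma_1,\Gamma_2$ be the Stallings graphs of $\la P,g^d\ra$ and $\la Q,g^d\ra$. Each has a simple cycle through the base vertex with label $g^d$. Identify these two cycles, and call the resulting graph $\Gamma$ and the common cycle $C$.

The graph $\Gamma$ is folded. Indeed, an edge outside $C$ that is incident to a vertex of $C$ has label $f$ if it comes from $\Gamma_1$, and label $c$ if it comes from $\Gamma_2$. Since $C$ is connected, $\pi_1(\Gamma)$ is generated by $\pi_1(\Gamma_1)$ and $\pi_1(\Gamma_2)$. Thus $\Gamma$ represents $J$.

The reduced form of $h^kc^{-1}g$ is $(fc)^{k-1}fg$ if $k>0$, and $(c^{-1}f^{-1})^{-k}c^{-1}g$ if $k<0$. It labels a closed path $\gamma$ at the base vertex. The last edge of $\gamma$ lies in $C$. Every intermediate vertex of the rest of $\gamma$ is incident both to an $f$-edge and to a $c$-edge, and so belongs to $\Gamma_1\cap\Gamma_2=C$. Hence all vertices of $\gamma$ lie on $C$.

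The word read along $\gamma$ has $\max(k,1-k)$ prefixes that are powers of $h$, counting the empty prefix. They end at distinct vertices, because $J\cap\la h\ra=\{1\}$. Therefore $\max(k,1-k)\le d\le|m|$, which proves (a).

If $k=m>0$, then $d=m$, so $\Gamma_1$ is the graph of $P$. The prefixes $h^i$, $0\le i<m$, now reach all vertices of $C$, and each is followed in $\gamma$ by an $f$-edge that ends on $C$. These $m$ edges, together with $C$, form an $m$-sheeted cover of the wedge of two circles labeled $g,f$. Since $\Gamma_1$ is connected and folded, it equals this cover. Hence $\brr(P)=m$.

For existence, take a $g$-cycle with consecutive vertices $0,\dots,m-1$, based at $0$. Attach an $f$-loop at every vertex to get the graph of $P$. To get the graph of $Q$, attach instead a $c$-edge from $i$ to $i+1$ for each $i<m-1$. In the union, $(fc)^{m-1}fg$ labels a closed path at $0$. The word $(fc)^j$ leads from $0$ to $j$ if $0<j<m$, and cannot be read from $0$ if $j\ge m$. Thus \eqref{PQ} holds.
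\end{proof}

We now express conditions on elements, such as \eqref{PQ}, through ranks alone.

\begin{lemma}\label{ab}
Let $A,B$ be subgroups of a free group with $\la A,B\ra=A*B$, and let $Z$ be a subgroup of $A*B$. Then $Z=\la ab\ra$ for some nontrivial $a\in A$, $b\in B$ if and only if
$$
\rr(Z)=1,\qquad\la Z,A\ra\cap B\ne\{1\},\qquad\la Z,B\ra\cap A\ne\{1\}.
$$
In this case the two intersections are $\la b\ra$ and $\la a\ra$, respectively.
\end{lemma}

\begin{proof}
If $Z=\la ab\ra$, then $\la Z,A\ra=A*\la b\ra$ and $\la Z,B\ra=\la a\ra*B$, which gives the stated intersections.

Conversely, let $Z=\la z\ra$ satisfy the conditions. Then $z\notin A$, so $z\in AwA$, where the normal form of $w$ begins and ends with $B$-syllables. Suppose that $w$ has more than one syllable. Write $w=vw_0v^{-1}$ in normal form, with $v$ as long as possible. Then $w_0$ is a single syllable, or its first and last syllables lie in the same factor and are not mutually inverse. Since $A,B$ are torsion-free, every nonzero power of $w$ begins and ends with $B$-syllables and has more than one syllable. So there is no cancellation in an alternating product of such powers and nontrivial elements of $A$. This gives $\la w,A\ra\cap B=\{1\}$, a contradiction.

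Thus $z$ has exactly one $B$-syllable and, by symmetry, exactly one $A$-syllable. Hence $z$ or $z^{-1}$ has the form $ab$.
\end{proof}

A {\em rank system} is a finite set of conditions on a tuple $\bH$ that consists of
\begin{equation}\label{frame}
\rr(H_1)=\dots=\rr(H_5)=1,\qquad\rr(\la H_1,\dots,H_5\ra)=5
\end{equation}
and of conditions of the forms $\rr(t(\bH))=0$ and $\rr(t(\bH))=1$. Free groups of finite rank are Hopfian, so \eqref{frame} implies $\la H_1,\dots,H_5\ra=H_1*\dots*H_5$.

A {\em mixed system} has finitely many unknowns of three kinds:
\begin{itemize}
\item cyclic groups $A_1,A_2,A_3$ that generate a free group $G$ of rank 3;
\item finitely generated subgroups $P_i\subseteq G$;
\item nontrivial elements $g_i\in G$.
\end{itemize}
An {\em expression} is a term evaluated at the subgroups $A_i$, $P_i$, $\la g_i\ra$. The system consists of finitely many conditions of the forms
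$$
g_ig_j=g_k,\qquad g_i\in R,\qquad R=\{1\},
$$
where $R$ is an expression.

\begin{lemma}\label{mixed}
Given a mixed system and expressions $R_1,\dots,R_d$, one can construct a rank system and terms $t_1,\dots,t_d$ with the following property. The vectors $(\rr(R_i))_{i\le d}$ obtained from solutions of the mixed system are exactly the vectors $(\rr(t_i(\bH)))_{i\le d}$ obtained from solutions of the rank system. In particular, one system is solvable if and only if the other is.
\end{lemma}

\begin{proof}
An unknown finitely generated subgroup of the value of a term $t$ can be represented by $t\wedge x$, where $x$ is a new variable. Requiring this subgroup to have rank 1 expresses that the value of $t$ is nontrivial. We use both devices freely.

Put $A_i:=H_i$ for $i\le3$, $X:=H_4$ and $Y:=H_5$. By \eqref{frame}, $\la G,X,Y\ra=G*X*Y$. The $P_i$ are represented as unknown subgroups of $G$. By Lemma~\ref{ab}, we can introduce an unknown subgroup $E=\la\eta\xi^{-1}\ra$, where $\xi\in X$ and $\eta\in Y$ are nontrivial. Note that $\la\eta\ra=\la E,X\ra\cap Y$ is the value of a term.

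\smallskip
{\em Elements.} For each unknown element, use Lemma~\ref{ab} to introduce a subgroup $Z_i=\la\xi_ig_i\ra$, where $\xi_i\in X$ and $g_i\in G$ are nontrivial. Impose the condition
$$
Z_i':=\la Z_i,E\ra\cap\la Y,G\ra\ne\{1\}.
$$
We show that it is equivalent to $\xi_i=\xi$. Write $e:=\eta\xi^{-1}$ and $z:=\xi_ig_i$. In a nonempty reduced word in $e,z$, syllables from the same factor of $G*X*Y$ meet only in subwords $(ez)^{\pm1}$, where they combine to $(\xi^{-1}\xi_i)^{\pm1}$. If $\xi_i\ne\xi$, the normal form therefore has an $X$-syllable, and $Z_i'=\{1\}$. If $\xi_i=\xi$, then $\la Z_i,E\ra=\la\eta g_i,e\ra$. Since $\la Y,G,e\ra=\la Y,G\ra*\la e\ra$, we obtain
$$
Z_i=\la\xi g_i\ra,\qquad Z_i'=\la\eta g_i\ra,\qquad\la g_i\ra=\la Z_i,X\ra\cap G .
$$
Thus every expression $R$ is the value of a term, and $R=\{1\}$ is a rank condition.

\smallskip
{\em Membership.} Since $R\subseteq G$, normal forms in $G*X$ show that $g_i\in R$ if and only if $Z_i\cap\la R,X\ra\ne\{1\}$.

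\smallskip
{\em Products.} We claim that $g_ig_j=g_k$ if and only if
\begin{equation}\label{prod}
Z_i\cap Z_k=\{1\}\qquad\text{and}\qquad\la Z_k,Z_j'\ra\cap\la Z_i,\eta\ra\ne\{1\}.
\end{equation}
The first condition says that $g_i\ne g_k$. If $g_ig_j=g_k$, it holds because $g_j\ne1$, and the second holds because $(\xi g_k)(\eta g_j)^{-1}=(\xi g_i)\eta^{-1}$.

Conversely, assume \eqref{prod}. Then $W(\xi g_k,\eta g_j)=W'(\xi g_i,\eta)$ for some nonempty reduced words $W,W'$. The retraction that kills $G$ shows that $W=W'$. No letter $\xi^{\pm1},\eta^{\pm1}$ cancels on either side. So the elements of $G$ standing before, between and after these letters agree on the two sides. As $g_k\ne g_i$ and $g_j\ne1$, the word $W(\xi,\eta)$ must begin with a positive letter and end with a negative one. Hence it contains $\xi\eta^{-1}$ or $\eta\xi^{-1}$. Comparing the elements between these two letters gives $g_kg_j^{-1}=g_i$, as claimed.

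\smallskip
We have translated all conditions, and every solution of the resulting rank system gives a solution of the mixed system. Conversely, a solution of the mixed system gives a solution of the rank system in $G*\la\xi\ra*\la\eta\ra$, with $X=\la\xi\ra$, $Y=\la\eta\ra$, $E=\la\eta\xi^{-1}\ra$ and $Z_i=\la\xi g_i\ra$. In both directions each expression equals the value of its term.
\end{proof}

\section{Applications}

We need the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat} in the following standard form. Every recursively enumerable set of $d$-tuples of positive integers is the projection, to the first $d$ coordinates, of the set of positive integer solutions of a finite system of equations of the forms
\begin{equation}\label{dio}
z=1,\qquad z+z'=z'',\qquad zz'=z'' .
\end{equation}
Moreover, no algorithm decides whether such a system has a positive integer solution.

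\begin{lemma}\label{arith}
Given a system \eqref{dio} and $d\ge0$ of its unknowns $z_1,\dots,z_d$, one can construct a rank system and terms $t_1,\dots,t_d$ with the following property. The values of $(\brr(t_i(\bH)))_{i\le d}$ at solutions of the rank system are exactly the values of $(z_i)_{i\le d}$ at positive integer solutions of \eqref{dio}. In particular, one system is solvable if and only if the other is.
\end{lemma}

\begin{proof}
By Lemma~\ref{mixed}, it suffices to construct a mixed system. Start with unknown elements $a\in A_1$, $b\in A_2$, $c\in A_3$.

Let $g,h,\tilde g,\tilde h$ be unknown elements, where $\la g,h,c\ra$ is known to have rank 3. The conditions $\tilde g\in\la g\ra$ and $\tilde h\in\la h\ra$ say that $\tilde g=g^m$ and $\tilde h=h^k$ with $m,k\ne0$. Introduce elements $f,e,e'$ by the equations $fc=h$, $ec=\tilde h$, $eg=e'$. The values that these equations force are nontrivial. Represent $P,Q$ as intersections of new unknown subgroups with $\la g,f\ra$ and $\la g,c\ra$. Then \eqref{PQ} takes the permitted form
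$$
\tilde g\in P,\qquad e'\in\la P,Q\ra,\qquad\la P,Q\ra\cap\la h\ra=\{1\}.
$$
Add a second copy of these conditions, with new auxiliary unknowns and with $(g,\tilde g)$ and $(h,\tilde h)$ interchanged. Denote the whole collection by $(g,\tilde g)\sim(h,\tilde h)$.

If this collection is satisfied, then Lemma~\ref{count}(a) gives
$$
|k|\le\max(k,1-k)\le|m|\le\max(m,1-m)\le|k| ,
$$
whence $m=k>0$. Conversely, if $m=k>0$, then by Lemma~\ref{count}(b) the collection can be satisfied, and necessarily $\brr(P)=m$.

For each unknown $z$ of \eqref{dio}, introduce elements $a_z,b_z$ and impose $(a,a_z)\sim(b,b_z)$. This says that $a_z=a^m$ and $b_z=b^m$ for a positive integer $m$, which we take as the value of $z$. It also supplies an expression $P$ whose reduced rank is this value. The three types of equations in \eqref{dio} are now equivalent, respectively, to
$$
a\in\la a_z\ra,\qquad a_za_{z'}=a_{z''},\qquad(a_z,a_{z''})\sim(b,b_{z'}).
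$$
The last collection is legitimate because $\la a_z,b,c\ra$ has rank 3.
\end{proof}

\begin{theorem}\label{univ}
A set $S$ of $d$-tuples of positive integers is recursively enumerable if and only if it has the form \eqref{set} for some terms $t_1,\dots,t_d,u_1,\dots,u_l$ in three variables and some integers $c_1,\dots,c_l$. One can take all $c_j$ in $\{0,1,5\}$.
\end{theorem}

\begin{proof}
A set of the form \eqref{set} is recursively enumerable, because triples in $F_2$ can be enumerated and the ranks can be computed.

Conversely, let $S$ be recursively enumerable. Lemma~\ref{arith} describes $S$ by a rank system and $d$ terms in some number $n$ of variables. Substitute for these variables the terms $\tau_1,\dots,\tau_n$ of Lemma~\ref{three}. Every triple $\bH$ yields an $n$-tuple $(\tau_i(\bH))_{i\le n}$, and every $n$-tuple arises in this way. Hence the set described is unchanged.
\end{proof}

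For example, under suitable rank conditions on a triple, the possible reduced ranks of a certain term are exactly the primes. A nonrecursive $S$ gives one finite list of terms in three variables for which realizability of prescribed ranks is undecidable. One may also take the set of pairs $(i,j)$ such that the $i$th Turing machine halts on empty input at step $j$. Under the corresponding conditions, $\brr(t_1(\bH))$ determines $\brr(t_2(\bH))$, but the latter is bounded by no computable function of the former.

We next remove the side conditions.

\begin{theorem}\label{und}
There is no algorithm that decides, given terms $t_0,\dots,t_m$ in three variables, whether
$$
\brr(t_0(H,K,L))\le\brr(t_1(H,K,L))+\dots+\brr(t_m(H,K,L))
$$
holds for all finitely generated subgroups $H,K,L$ of $F_2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{arith}, solvability of rank systems is undecidable. By Lemma~\ref{three}, an inequality in $n$ variables is valid if and only if it is valid after the substitution $x_i\mapsto\tau_i$. So it suffices to construct from a rank system an inequality of the stated form, in any number of variables, that fails for some tuple exactly when the system is solvable. We omit the tuple from the notation.

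Apart from \eqref{frame}, let the system require $u_1,\dots,u_k$ to have rank 1 and $v_1,\dots,v_l$ to have rank 0. Take new variables $x_0$ and $y_j,z_j$ for $1\le j\le k$. Put $N:=k+5$ and
$$
e_i:=x_i\quad(1\le i\le5),\qquad e_{5+j}:=(u_j\vee y_j)\wedge z_j\quad(1\le j\le k).
$$
Let $\mathcal V$ consist of $v_1,\dots,v_l$ and the terms $y_j\wedge z_j$. Let $\mathcal W$ consist of $x_1,\dots,x_5$, of $u_1,\dots,u_k$, and of the terms $v\vee x_1$ and $v\vee x_2$ for $v\in\mathcal V$. Put $e:=e_1\vee\dots\vee e_N$, and let $\omega$ be the join of all variables. Our inequality is
\begin{equation}\label{test}
\brr(e)\le\sum_{i=1}^N\brr(e_i)+\sum_{w\in\mathcal W}\brr(w)+(N-2)\,\brr(\omega).
\end{equation}
It has the stated form, with $\omega$ repeated $N-2$ times.

Suppose that a tuple violates \eqref{test}. Then $e$ is noncyclic, so $\brr(\omega)\ge1$, and
$$
\sum_i\brr(e_i)+\sum_{w}\brr(w)+N\ \le\ \rr(e)\ \le\ \sum_i\rr(e_i)\ \le\ \sum_i\brr(e_i)+N .
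$$
Hence every $w\in\mathcal W$ has rank at most 1, every $e_i$ is nontrivial, and $\rr(e)=\sum_i\rr(e_i)$. The last equality means that $e=e_1*\dots*e_N$, so \eqref{frame} holds. Each $v\in\mathcal V$ centralizes both $x_1$ and $x_2$, which generate a nonabelian free group, so $v$ is trivial. If some $u_j$ were trivial, then $e_{5+j}=y_j\wedge z_j$ would be trivial. Therefore $\rr(u_j)=1$ for all $j$, and the rank system is satisfied.

Conversely, take a solution of the rank system in a free group $F$, and let $g_j$ generate $u_j$. In $F*\la f_1\ra*\dots*\la f_k\ra$, where the $f_j$ are new free letters, put $y_j:=\la f_j\ra$ and $z_j:=\la g_jf_j\ra$. Then $y_j\wedge z_j$ is trivial, $e_{5+j}=z_j$, and $\rr(e)=N$. Embed this free product in $F_2$ and put $x_0:=F_2$. Both sums in \eqref{test} vanish and $\brr(\omega)=1$. The inequality reads $N-1\le N-2$, so it fails.
\end{proof}

\section{A Finiteness Theorem and a Question}

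It is natural to ask whether undecidability in Theorem~\ref{und} can already occur for a fixed finite set of terms, with only the coefficients varying. It cannot. For a rank vector $\rho$, let $\bar\rho$ be the corresponding vector of reduced ranks, and let $\Pi_T\subseteq\mathbb R^T$ be the closed convex hull of all $\bar\rho$.

\begin{theorem}\label{fin}
For every finite set $T$ of terms closed under taking subterms, $\Pi_T$ is a rational polyhedron. Thus all valid linear inequalities for the reduced ranks of members of $T$, with constant terms allowed, follow from finitely many of them. No algorithm computes such a finite list from $T$, even for terms in three variables.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the convex cone spanned by the indicator vectors of blocks. Using Lemma~\ref{dec}, fix for every rank vector a decomposition $\sum_Dn_D\chi_D$ with nonnegative integers $n_D$. Consider the rank vectors with a given set of nonzero coordinates. By Dickson's lemma, finitely many of their coefficient vectors $(n_D)$ are coordinatewise minimal, and each of the others dominates a minimal one.

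We obtain a finite set $\Phi$ of rank vectors such that every rank vector $\rho$ lies in $\rho_0+\mathcal C$ for some $\rho_0\in\Phi$ with the same nonzero coordinates. For such a pair, $\bar\rho-\bar\rho_0=\rho-\rho_0$. Hence
\begin{equation}\label{poly}
\Pi_T\subseteq\operatorname{conv}\{\bar\rho_0:\rho_0\in\Phi\}+\mathcal C .
\end{equation}
Conversely, let $x\in\Pi_T$ and $\lambda\ge0$, let $D$ be a block, and take $\rho_i,N_i$ from Lemma~\ref{real}. Then
$$
x+\lambda\chi_D=\lim_{i\to\infty}\bigl((1-\lambda/N_i)\,x+(\lambda/N_i)\,\bar\rho_i\bigr)\in\Pi_T .
$$
So \eqref{poly} is an equality, and $\Pi_T$ is a rational polyhedron. If its defining inequalities could be computed, linear programming would decide the problem of Theorem~\ref{und}.
\end{proof}

Every term in two variables is equivalent to one of $x_1$, $x_2$, $x_1\vee x_2$, $x_1\wedge x_2$. A single polyhedron therefore governs all linear inequalities for reduced ranks in the case of two subgroups, and their validity is decidable. Thus the number three in Theorem~\ref{und} is optimal.

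The conditions constructed in Theorem~\ref{univ} do not prescribe the ranks of the three subgroups themselves, and Lemma~\ref{count} relies on auxiliary subgroups of unbounded rank. Our arguments therefore leave the following question open. Given a finite set $T$ of terms closed under taking subterms and a vector in $\mathbb Z^T$, can one decide whether it is a rank vector?

\end{document}
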